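\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\what}[1]{\widehat{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sign uncertainty and the asymptotics of Rankin's constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rankin's constant $\gamma_{d,m}$ is the analogue of Hermite's constant for sublattices of rank $m$. We determine it up to an absolute constant factor for all $1\le m\le\sqrt{d/\log d}$:
\[
\gamma_{d,m}\asymp\Bigl(\frac{d}{2\pi e}\Bigr)^m .
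\]
The earlier upper and lower bounds differed by a factor exponential in $m$. We also show that $\gamma_{d,m}^{1/m}\sim d/(2\pi e)$ whenever $m\to\infty$ and $m=o(d/\log d)$. In large rank, the true constant is therefore that of Minkowski and Hlawka, rather than the constant $1/\pi^2$ of the sign uncertainty principle. The proof applies Poisson summation to a function with two sign changes.
\end{abstract}

\maketitle

\section{Introduction}

The sign uncertainty principle of Bourgain, Clozel, and Kahane \cite{BCK} restricts how early a function and its Fourier transform can both stop changing sign. Its constant $\mathrm A_+(d)$ is the least radius outside which a nonzero integrable $f$ on $\bR^d$ with $\what f=f$ and $f(0)=0$ can be nonnegative. Cohn and Gon\c{c}alves \cite{CG} showed that $\mathrm A_+(12)^2=2$, and Lee \cite{Lee} used quasimodular forms to prove $\mathrm A_+(d)^2\le 2\lfloor d/16\rfloor+2$ for $4\mid d$. As $d\to\infty$, one has $\mathrm A_+(d)^2\sim d/\pi^2$ \cite[Chapter 1]{OpenAI}.

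Much of the interest in this problem comes from sphere packing. By the same work \cite{OpenAI}, the radius $\sqrt d/\pi$ also governs the linear programming bound of Cohn and Elkies \cite{CE}. Together with the Minkowski--Hlawka theorem, this places Hermite's constant $\gamma_d$ in the range
\begin{equation}\label{eqn:hermite}
\frac1{2\pi e}-o(1)\le\frac{\gamma_d}{d}\le\frac1{\pi^2}+o(1).
\end{equation}
Zubrilina \cite{Zub} recently lowered the right side, by less than $10^{-10}$. Whether the left side is the truth is a central open question.

We study the same question for sublattices. For a lattice $L\subset\bR^d$ of covolume $1$, let $\delta_m(L)$ be the least squared covolume of a sublattice of rank $m$. Rankin \cite{Rankin} introduced the constants
\[
\gamma_{d,m}:=\sup_L\delta_m(L),
\]
which satisfy $\gamma_{d,1}=\gamma_d$ and $\gamma_{d,m}=\gamma_{d,d-m}\le\gamma_d^m$. Thunder \cite{Thunder} extended the Minkowski--Hlawka theorem to them. For $m=o(d/\log d)$, these results give \eqref{eqn:hermite} with $\gamma_{d,m}^{1/m}$ in place of $\gamma_d$. The recursive refinements used in lattice reduction \cite{GHKN} do not change either constant in this range. To our knowledge, the best upper and lower bounds for $\gamma_{d,m}$ thus differed by a factor of about $(2e/\pi)^m\approx1.73^m$.

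In this paper, we show that the lower bound is the correct one.

\begin{theorem}\label{thm:main}
For all $d\ge2$ and $1\le m\le d/2$, we have
\begin{equation}\label{eqn:main}
\log\gamma_{d,m}=m\log\frac d{2\pi e}+O\Bigl(1+\frac{m^2\log d}{d}\Bigr),
\end{equation}
with an absolute implied constant. Moreover, if $m\to\infty$ and $m=o(\sqrt{d/\log d})$, then
\begin{equation}\label{eqn:four}
1-o(1)\le\gamma_{d,m}\Bigl(\frac{2\pi e}{d}\Bigr)^m\le4+o(1).
\end{equation}
\end{theorem}

In particular,
\[
\gamma_{d,m}^{1/m}\sim\frac{d}{2\pi e}\qquad\text{whenever } m\to\infty \text{ and } m=o(d/\log d).
\]
Minkowski's convex body theorem loses a factor $4$ for a single vector. By \eqref{eqn:four}, this loss is paid only once for a whole sublattice. In small rank, we obtain a better constant from the asymptotically optimal functions of \cite{OpenAI}.

\begin{theorem}\label{thm:fixed}
For every fixed $m\ge1$, we have
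\[
\limsup_{d\to\infty}\gamma_{d,m}\Bigl(\frac{2\pi e}{d}\Bigr)^m\le1+\Bigl(\frac{2e}{\pi}-1\Bigr)m .
\]
\end{theorem}

This improves the earlier bound for every $m\ge2$. For $m=1$ it only returns \eqref{eqn:hermite}: we do not close the gap for Hermite's constant itself.

The main idea is to find $m$ independent vectors that are congruent modulo $2L$ and have squared length about $4d/(2\pi e)$. Halving their differences then gives a dense sublattice. The pigeonhole principle supplies such vectors if the ball of this radius contains about as many lattice points as its volume predicts. Put $k=d/2$. When $\sum_{x\in L}e^{-\pi|x|^2}\le e^{\eta k}$, we prove that the prediction fails by at most $e^{O(\eta^2k+\sqrt{\eta k})}$ (Proposition \ref{prop:count}). When the sum is larger, some ball is unusually crowded, and this produces a dense sublattice in another way (Lemma \ref{lem:cluster}). Because the first loss is quadratic in $\eta$, the choice $\eta=2(\log m)/m$ suits both cases.

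Several ingredients are classical. Sorting vectors modulo $2L$ goes back to Minkowski and Voronoi, and it is combined with linear programming in \cite{Zub2}. Lemma \ref{lem:cluster} adapts the averaging arguments of Blichfeldt \cite{Bli} and of Kabatiansky and Levenshtein \cite{KL}, much as in the theory of multiple packings \cite{Blin}. Relaxing a Cohn--Elkies sign condition by estimating the theta series at complex arguments is also the strategy of \cite{Zub}, where the estimate and its purpose are different.

\section{Preliminaries}

Throughout, $L\subset\bR^d$ is a lattice of covolume $1$ with dual lattice $L^*$, and $\what f(y)=\int f(x)e^{-2\pi i\langle x,y\rangle}\dd x$. Implied constants are absolute. We put
\[
k=\frac d2,\qquad \rho=\rho_d=\frac d{2\pi e},\qquad N(X)=\#\{x\in L:\pi|x|^2\le X\},\qquad V(X)=\frac{X^k}{\Gamma(k+1)} .
\]
Thus $V(X)$ is the volume of the ball in which $N(X)$ counts points. Since $\Gamma(k+1)\ge X^k\int_X^\infty e^{-u}\dd u$, we have $V(X)\le e^X$. Stirling's formula gives
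\begin{equation}\label{eqn:stirling}
\pi\rho\le\Gamma(k+1)^{1/k}\le\pi\rho\, e^{O((\log d)/d)} .
\end{equation}

\subsection{Rankin's constants}

We use the following lower bound.

\begin{theorem}[Thunder \cite{Thunder}; see also \cite{GHKN}]
Let $Z(j)=\pi^{-j/2}\Gamma(j/2)\zeta(j)$. For $1\le m<d$,
\[
\gamma_{d,m}\ge\Bigl(d\prod_{j=d-m+1}^dZ(j)\Big/\prod_{j=2}^mZ(j)\Bigr)^{2/d}.
\]
\end{theorem}

Suppose that $m\le d/2$. Then $\log Z(j)=k\log\rho+O(m\log d)$ in the first product, and $\log Z(j)=O(m\log d)$ in the second. Hence
\begin{equation}\label{eqn:lower}
\log\gamma_{d,m}\ge m\log\rho-O\Bigl(\frac{m^2\log d}{d}\Bigr),
\end{equation}
which gives both lower bounds in Theorem \ref{thm:main}.

Call $L$ \emph{separated} if its nonzero vectors have length at least $1$. Let $\gamma^*_{d,m}$ be the supremum of $\delta_m(L)$ over separated lattices, and set $\gamma_{d,0}=1$.

\begin{lemma}\label{lem:rec}
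For $i\ge1$, $j\ge0$, $i+j<d$, and $1\le m<d$, we have
\[
\gamma_{d,i+j}\le\gamma_{d,i}\,\gamma_{d-i,j},\qquad \gamma_{d,m}\le d^m,\qquad \gamma_{d,m}\le\max\{\gamma^*_{d,m},\gamma_{d-1,m-1}\}.
\]
\end{lemma}

\begin{proof}
A sublattice attaining $D=\delta_i(L)$ is primitive. The projection of $L$ to its orthogonal complement has rank $d-i$ and squared covolume $1/D$. Taking the preimage of a densest rank $j$ sublattice of this projection, we obtain
\[
\delta_{i+j}(L)\le D^{1-j/(d-i)}\gamma_{d-i,j}\le\max\{1,D\}\,\gamma_{d-i,j}.
\]
The first claim follows because $\gamma_{d,i}\ge\delta_i(\bZ^d)=1$. The second follows from the first and Minkowski's bound $\gamma_d\le d$. For the third, take $i=1$ and note that $D<1$ unless $L$ is separated.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $d\ge6$ and let $L$ be separated. A subspace of dimension less than $m$ contains at most $d^{m-1}$ vectors of $L$ of length at most $\sqrt d$.
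\end{lemma}

\begin{proof}
Inside the subspace, the open balls of radius $1/2$ about these vectors are disjoint. Comparing volumes bounds their number by $(2\sqrt d+1)^{m-1}\le d^{m-1}$.
\end{proof}

\subsection{Theta series}

For $\re z>0$, Poisson summation gives
\begin{equation}\label{eqn:theta}
\Theta_L(z):=\sum_{x\in L}e^{-\pi z|x|^2}=z^{-k}\Theta_{L^*}(1/z).
\end{equation}
A large value of $\Theta_L(1)$ forces a crowded ball. The moment inequality in the following proof is due to Banaszczyk \cite{Ban}.

\begin{lemma}\label{lem:crowd}
There is an integer $1\le j\le d$ such that $N(j)\ge\Theta_L(1)\max\{1,V(j)\}/(6d)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:theta}, $t^k\Theta_L(t)$ is nondecreasing in $t>0$. Differentiating at $t=1$ gives $\sum_x\pi|x|^2e^{-\pi|x|^2}\le k\Theta_L(1)$. Hence the vectors with $\pi|x|^2<2k=d$ carry at least half of $\Theta_L(1)$. For some $j\le d$, those with $j-1\le\pi|x|^2<j$ carry at least $\Theta_L(1)/(2d)$. Thus $N(j)\ge e^{j-1}\Theta_L(1)/(2d)$, and $e^j\ge\max\{1,V(j)\}$.
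\end{proof}

\subsection{Radial Fourier transforms}

If $f(x)=h(\pi|x|^2)$ and $U=\pi|y|^2$, then
\begin{equation}\label{eqn:hankel}
\what f(y)=\frac1{\Gamma(k)}\int_0^\infty h(X)J(UX)X^{k-1}\dd X,\qquad J(u):={}_0F_1(;k;-u).
\end{equation}
The kernel is a spherical average of characters, so $|J(u)|\le1$ for $u\ge0$. By \cite[\S15.3 and \S15.41]{Watson},
\[
J(u)=\prod_{n\ge1}\Bigl(1-\frac u{u_n}\Bigr),\qquad u_n=\frac{j_{k-1,n}^2}{4}>\frac{(k-1)^2}4,
\]
where $j_{k-1,n}$ are the positive zeros of the Bessel function $J_{k-1}$. Comparing linear terms gives $\sum_n1/u_n=1/k$. If $k\ge10$ and $0\le u\le k^2/10$, then $u\le u_n/2$ for all $n$, and therefore
\begin{equation}\label{eqn:bessel}
J(u)>0,\qquad|(\log J)'(u)|\le\frac2k,\qquad(\log J)''(u)\le0 .
\end{equation}

\subsection{Sign uncertainty and the linear programming bound}

The following form of the asymptotic linear programming bound is obtained by averaging over rotations and rescaling. We need it only for Theorem \ref{thm:fixed}.

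\begin{theorem}[OpenAI {\cite[Chapter 1, Theorem 1.1]{OpenAI}}]\label{thm:openai}
There are real radial Schwartz functions $f_d$ on $\bR^d$ and numbers $X_d=(2/\pi+o(1))k$ such that $\what f_d\ge0$, $f_d(0)=\what f_d(0)=1$, and $f_d(x)\le0$ for $\pi|x|^2\ge X_d$.
\end{theorem}

\section{Counting lattice points}

In this section, we prove two lower bounds for $N(X)$. The first is very precise and holds at a prescribed radius, under a hypothesis on the theta series. The second holds for every lattice, at some radius below that of the sign uncertainty principle.

\subsection{A function with two sign changes}

\begin{proposition}\label{prop:count}
There is an absolute constant $C_0$ with the following property. Let $d$ be sufficiently large, let $(\log d)/k\le\eta\le10^{-4}$, and suppose that $\Theta_L(1)\le e^{\eta k}$. Then
\[
N(X_1)\ge V(X_1)\exp\bigl(-C_0(\eta^2k+\sqrt{\eta k})\bigr)\qquad\text{for }1.45k\le X_1\le2k .
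\]
\end{proposition}

\begin{proof}
Set
\[
b=1600\eta k,\qquad a=2\sqrt b+60\eta b,\qquad X_0=X_1-a,\qquad t=\frac{k-1}{X_0},\qquad W=\frac{X_0^{k-1}}{\Gamma(k)} .
\]
For large $d$, we have $2\le b\le k/4$ and $1\le a\le k/20$. Hence $1.4k\le X_0\le2k$ and $2/5\le t\le5/7$. Write $X=\pi|x|^2$ and $Y=X-X_0$, and consider the Schwartz function
\[
f(x)=(a^2-Y^2)\,e^{-tY-Y^2/(2b)} .
\]
It is positive only on the shell $|Y|<a$, where it is at most $a^2e^a$. By Poisson summation,
\begin{equation}\label{eqn:poisson}
a^2e^aN(X_1)\ge\sum_{y\in L^*}\what f(y).
\end{equation}
Call $y\in L^*$ \emph{short} if $U:=\pi|y|^2\le20\eta k$, and \emph{long} otherwise. Since $\Theta_{L^*}(1)=\Theta_L(1)\le e^{\eta k}$, there are at most $e^{21\eta k}$ short vectors.

\medskip
\noindent\emph{Short vectors.}
We show that these contribute nonnegatively, up to a negligible error. Fix a short $y$ and put
\[
w_y(X)=\frac{X^{k-1}}{\Gamma(k)}e^{-tY-Y^2/(2b)}J(UX),
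\]
so that $\what f(y)=\int_0^\infty(a^2-Y^2)w_y\dd X$ by \eqref{eqn:hankel}. For $0<X\le2X_0$, we have $UX\le80\eta k^2\le k^2/10$. By \eqref{eqn:bessel} and the choice of $t$, we can write $w_y=e^{-\Phi}$ on this interval, where
\[
\Phi''\ge\frac1b,\qquad|\Phi'(X_0)|\le\frac{2U}k\le40\eta .
\]
Consequently,
\[
Y\Phi'(X)\ge\frac{Y^2}b-40\eta|Y|\ge\frac{Y^2}{2b}-800\eta^2b .
\]
On the other hand, integration by parts gives
\[
\int_0^{2X_0}Y\Phi'w_y\dd X=\int_0^{2X_0}w_y\dd X-X_0w_y(2X_0)\le\int_0^{2X_0}w_y\dd X .
\]
Combining the two, we obtain
\begin{equation}\label{eqn:variance}
\int_0^{2X_0}Y^2w_y\dd X\le(2b+1600\eta^2b^2)\int_0^{2X_0}w_y\dd X\le\frac{a^2}2\int_0^{2X_0}w_y\dd X .
\end{equation}

Next consider $X\ge2X_0$. The function $X^{k-1}e^{-tY}/\Gamma(k)$ has maximum value $W$, attained at $X_0$. Also $Y\ge k\ge\max\{a,4b\}$, so
\[
\int_{2X_0}^\infty|a^2-Y^2|\,|w_y|\dd X\le W\int_k^\infty Y^2e^{-2Y}\dd Y\le We^{-k}.
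\]
Together with \eqref{eqn:variance}, this shows that
\[
\what f(y)\ge\frac{a^2}2\int_0^{2X_0}w_y\dd X-We^{-k}\ge-We^{-k}.
\]
When $y=0$, we have $w_0(X_0)=W$, $\Phi'(X_0)=0$, and $\Phi''\le1$ for $|Y|\le1$. The last integral is then at least $2e^{-1/2}W\ge W$. Therefore
\begin{equation}\label{eqn:short}
\sum_{y\text{ short}}\what f(y)\ge\frac{a^2W}2-We^{-k+21\eta k}.
\end{equation}

\medskip
\noindent\emph{Long vectors.}
Write $f$ as a superposition of complex Gaussians:
\[
f(x)=\int_{\bR}g(\alpha)e^{-(t+i\alpha)Y}\dd\alpha,\qquad g(\alpha)=\sqrt{\frac b{2\pi}}\,(a^2-b+b^2\alpha^2)\,e^{-b\alpha^2/2}.
\]
Since $a^2\ge4b$, the function $g$ is positive. It satisfies
\begin{equation}\label{eqn:g}
\int_{\bR}g\dd\alpha=a^2,\qquad\int_{|\alpha|>1/4}g\dd\alpha\le e^{-b/64}\int_{\bR}g\,e^{b\alpha^2/4}\dd\alpha=\sqrt2\,(a^2+b)e^{-b/64}\le2a^2e^{-25\eta k}.
\end{equation}
With $z=t+i\alpha$, we have
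\[
\sum_{y\text{ long}}\what f(y)=\int_{\bR}g(\alpha)e^{zX_0}T(z)\dd\alpha,\qquad T(z):=z^{-k}\sum_{y\text{ long}}e^{-U/z}.
\]
The interchange is valid because $\sum_y|e^{-U/z}|$ grows only polynomially in $\alpha$.

If $|\alpha|\le1/4$, then $\re(1/z)\ge(t+\frac1{16t})^{-1}\ge6/5$, so
\[
|T(z)|\le t^{-k}e^{-4\eta k}\,\Theta_{L^*}(1)\le t^{-k}e^{-3\eta k}.
\]
For arbitrary $\alpha$, \eqref{eqn:theta} expresses $T(z)$ as $\Theta_L(z)$ minus the terms from short vectors. Each such term has modulus at most $t^{-k}$, and
\[
|\Theta_L(z)|\le\Theta_L(t)=t^{-k}\Theta_{L^*}(1/t)\le t^{-k}e^{\eta k}.
\]
Thus $|T(z)|\le2t^{-k}e^{21\eta k}$. Finally, Stirling's formula gives
\[
\frac{e^{tX_0}t^{-k}}W=\frac{X_0\,e^{k-1}\Gamma(k)}{(k-1)^k}=O(\sqrt k),
\]
which is at most $d$ for large $d$. By \eqref{eqn:g} and $\eta k\ge\log d$, we conclude that
\begin{equation}\label{eqn:long}
\Bigl|\sum_{y\text{ long}}\what f(y)\Bigr|\le da^2W\bigl(e^{-3\eta k}+4e^{-4\eta k}\bigr)\le\frac{5a^2W}{d^2}.
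\end{equation}

Now \eqref{eqn:poisson}, \eqref{eqn:short}, and \eqref{eqn:long} give $N(X_1)\ge e^{-a}W/3$. Moreover, $W=kV(X_0)/X_0\ge V(X_0)/2$ and $V(X_0)\ge e^{-ka/X_0}V(X_1)\ge e^{-a}V(X_1)$. Hence $N(X_1)\ge e^{-2a}V(X_1)/6$. This proves the proposition, since $1\le a=O(\eta^2k+\sqrt{\eta k})$.
\end{proof}

\subsection{Functions with one sign change}

Theorem \ref{thm:openai} shows that a short vector exists. To count short vectors, we also need an upper bound for $f_d$ inside the ball. Such a bound follows from the optimality of the radius, because a function with large $L^1$ norm would violate the uncertainty principle. The next lemma is a variant of the mass concentration estimate in \cite[Chapter 1]{OpenAI}, with the Laplace transform in place of the Mellin transform.

\begin{lemma}\label{lem:size}
The functions in Theorem \ref{thm:openai} satisfy $A_d:=\|f_d\|_{L^1}=e^{o(d)}$. For large $d$, we also have
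\[
f_d(x)\le\min\Bigl\{1,\frac{A_d}{V(\pi|x|^2)}\Bigr\}.
\]
\end{lemma}

\begin{proof}
We drop the subscript from $f_d$ and $A_d$. Put $\lambda=A^{1/k}\ge1$ and $\phi(X)=f(x)X^{k-1}/\Gamma(k)$, where $X=\pi|x|^2$. For $\re z>0$, Parseval's identity gives
\[
F(z):=\int_0^\infty\phi(X)e^{-zX}\dd X=\int_{\bR^d}f(x)e^{-\pi z|x|^2}\dd x=z^{-k}\int_{\bR^d}\what f(y)e^{-\pi|y|^2/z}\dd y .
\]
Since $\|\what f\|_{L^1}=f(0)=1$, we have $|f|\le1$, and $|F(z)|\le\min\{A,|z|^{-k}\}$ on the closed right half-plane. Fourier inversion on the imaginary axis gives $|\phi|\le A$. This implies the pointwise bound, because $f\le0$ for $X\ge k$.

On the imaginary axis, we can write
\[
\log|F(i\sigma)|\le\log A-k\int_1^\infty\mathbf 1_{\{\lambda|\sigma|>v\}}\frac{\dd v}v .
\]
Let $0<u\le1$ and $t=u/\lambda$. From any point of the line $\re z=t$, the set $\{i\sigma:\lambda|\sigma|>v\}$ has harmonic measure at least $\frac2\pi\arctan(u/v)$. Since $F$ is bounded and holomorphic, Poisson's inequality shows that, on this line,
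\[
|F(z)|\le A\exp\Bigl(-\frac{2k}\pi\int_1^\infty\arctan\frac uv\,\frac{\dd v}v\Bigr)\le A\exp\Bigl(-\frac{2k}\pi(u-u^3)\Bigr)=:A' .
\]
Fourier inversion on the same line gives
\[
|\phi(X)|e^{-tX}\le\frac1{2\pi}\int_{\bR}\min\{A',|\sigma|^{-k}\}\dd\sigma\le(A')^{1-1/k}\le2A' .
\]
The function $\phi$ has positive integral and is nonpositive beyond $X_d$. Therefore
\[
A\le2\int_0^{X_d}|\phi|\dd X\le4X_d\,A\exp\Bigl(\frac{uX_d}\lambda-\frac{2k}\pi(u-u^3)\Bigr).
\]
Taking $u=d^{-1/4}$ and using $X_d=(2/\pi+o(1))k$, we obtain $\lambda\le1+o(1)$.
\end{proof}

\begin{proposition}\label{prop:lpcount}
Fix $0<\varepsilon\le1$ and put $R^2=e^\varepsilon\rho$. Every $L$ admits a radius $r>0$ such that
\[
\frac{r^2}{R^2}\le\frac{2e}\pi+o(1),\qquad N(\pi r^2)\ge e^{\varepsilon k-o(d)}\max\{1,(r/R)^d\},
\]
where the error terms are uniform in $L$.
\end{proposition}

\begin{proof}
Apply Poisson summation to $f_d(e^{-\varepsilon/2}x)$. By Lemma \ref{lem:size},
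\[
e^{\varepsilon k}\le\sum_{\substack{x\in L\\ \pi|x|^2\le e^\varepsilon X_d}}\min\Bigl\{1,\frac{A_de^{\varepsilon k}}{V(\pi|x|^2)}\Bigr\}.
\]
If $j-1\le\pi|x|^2<j$ for an integer $j$, then the summand is at most $\min\{1,e^3A_de^{\varepsilon k}/V(j)\}$. Indeed, $V(j)\le e^3V(j-1)$ when $j-1\ge k/3$, and $V(j)\le(ej/k)^k\le1$ otherwise. Hence some positive integer $j\le e^\varepsilon X_d+1\le d$ satisfies
\[
N(j)\ge\frac1d\max\Bigl\{e^{\varepsilon k},\frac{V(j)}{e^3A_d}\Bigr\}.
\]
Take $\pi r^2=j$. The claim follows from $A_d=e^{o(d)}$ and $V(j)=(r/R)^dV(\pi R^2)=(r/R)^de^{\varepsilon k-o(d)}$.
\end{proof}

\section{Dense sublattices}

\subsection{Two constructions}

We convert lattice point counts into sublattices in two ways. The first loses only a constant factor, but it requires $2^d$ points.

\begin{lemma}\label{lem:modtwo}
Let $d\ge6$, let $L$ be separated, and let $0<r\le\sqrt d$ and $1\le m\le d$. If $N(\pi r^2)\ge2^dd^m$, then $\delta_m(L)\le4(r^2/4)^m$.
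\end{lemma}

\begin{proof}
Some class modulo $2L$ contains at least $d^m$ vectors of length at most $r$. By Lemma \ref{lem:flat}, these include linearly independent vectors $y_1,\dots,y_m$. The vectors
\[
y_1,\quad\frac{y_2-y_1}2,\quad\dots,\quad\frac{y_m-y_1}2
\]
belong to $L$. They generate a lattice of covolume $2^{1-m}|y_1\wedge\dots\wedge y_m|\le2^{1-m}r^m$.
\end{proof}

The second construction works at every scale, but it loses a factor linear in $m$.

\begin{lemma}\label{lem:cluster}
Let $d\ge6$, let $L$ be separated, and let $0<r\le\sqrt d$, $R>0$, and $1\le m\le d$. Suppose that
\[
N(\pi r^2)\ge d^{m+4}\max\{1,(r/R)^d\}.
\]
Then, with $\sigma=\max\{0,r^2/R^2-1\}$, we have
\[
\delta_m(L)\le(1-1/d)^{-m}(1+m\sigma)R^{2m}.
\]
\end{lemma}

\begin{proof}
We first find a set $S$ of at least $d^{m+2}$ lattice vectors of length at most $r$ that lie in one ball of radius $R$. If $r\le R$, there is nothing to prove. Otherwise, lift the vectors to the sphere of radius $r$ in $\bR^{d+1}$ by $x\mapsto(x,\sqrt{r^2-|x|^2})$. Consider a cap, smaller than a hemisphere, whose boundary has radius $R$. It lies in a ball of radius $R$, and its relative area is at least
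\[
\frac{v_dR^d}{(d+1)v_{d+1}r^d}\ge\frac{(R/r)^d}{2(d+1)},
\]
where $v_n$ is the volume of the unit ball in $\bR^n$. By averaging, some such cap contains at least $d^{m+2}$ lifted points. Projecting back to $\bR^d$ gives $S$.

Choose $x_1,\dots,x_m$ independently and uniformly from $S$, and let $G$ be their Gram matrix. By Lemma \ref{lem:flat}, $G$ is singular with probability at most $md^{m-1}/|S|\le1/d$. Let $E$ be the $m\times m$ matrix of ones, and put
\[
B=I-\frac\sigma{1+m\sigma}E .
\]
This matrix is positive definite, with determinant $1/(1+m\sigma)$. The inequality between arithmetic and geometric means gives
\begin{equation}\label{eqn:amgm}
\det G\le(1+m\sigma)\Bigl(\frac{\tr(BG)}m\Bigr)^m .
\end{equation}
We have $\bE|x_1|^2\le r^2\le(1+\sigma)R^2$ and $\bE|x_1-\bE x_1|^2\le R^2$. Hence
\[
\bE\,\frac{\tr(BG)}m=\frac{\bE|x_1|^2+(m-1)\sigma\,\bE|x_1-\bE x_1|^2}{1+m\sigma}\le R^2 .
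\]
Since $\tr(BG)\ge0$, some nonsingular $G$ satisfies $\tr(BG)/m\le R^2/(1-1/d)$. The lemma now follows from \eqref{eqn:amgm}.
\end{proof}

\subsection{Fixed rank}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Fix $m$ and $0<\varepsilon\le1$. For large $d$, the radii in Proposition \ref{prop:lpcount} satisfy the hypotheses of Lemma \ref{lem:cluster}. Thus
\[
\gamma^*_{d,m}\le\Bigl(1+\Bigl(\frac{2e}\pi-1\Bigr)m+o(1)\Bigr)e^{\varepsilon m}\rho^m .
\]
By Lemma \ref{lem:rec}, the same bound holds for $\gamma_{d,m}$, since $\gamma_{d-1,m-1}\le d^{m-1}=o(\rho^m)$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Large rank}

\begin{proposition}\label{prop:large}
There is an absolute constant $m_0$ such that, whenever $m\ge m_0$ and $m^2\log d\le d$,
\[
\gamma^*_{d,m}\le4\rho^m\exp\Bigl(O\Bigl(\frac{\log^2m}m+\frac{m^2\log d}d\Bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
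Let $L$ be separated, and put $\eta=2(\log m)/m$. If $m_0$ is large, then $d$ is large and $\eta\le10^{-4}$. We also have
\begin{equation}\label{eqn:eta}
\eta k=\frac{d\log m}m\ge m\log m\log d\ge(m+6)\log d .
\end{equation}

Suppose first that $\Theta_L(1)>e^{\eta k}$. Take $j$ from Lemma \ref{lem:crowd}, and define $r$ and $R$ by
\[
\pi r^2=j,\qquad V(\pi R^2)=d^{m+6}e^{-\eta k}.
\]
By \eqref{eqn:eta},
\[
N(\pi r^2)\ge\frac{e^{\eta k}}{6d}\max\{1,V(\pi r^2)\}\ge d^{m+4}\max\{1,(r/R)^d\},
\]
so Lemma \ref{lem:cluster} applies. By \eqref{eqn:stirling}, we have $R^2=\rho\exp(-\eta+O(m(\log d)/d))$. Hence $R^{2m}=O(\rho^m/m^2)$. Since $r^2\le d/\pi$, we also have $\sigma=O(1)$. It follows that $\delta_m(L)=O(\rho^m/m)$, which is at most $\rho^m$ if $m_0$ is large.

Now suppose that $\Theta_L(1)\le e^{\eta k}$. Define $X_1$ by
\[
V(X_1)=2^dd^m\exp\bigl(C_0(\eta^2k+\sqrt{\eta k})\bigr).
\]
By \eqref{eqn:stirling},
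\[
1\le\frac{X_1}{4\pi\rho}\le\exp\Bigl(O\Bigl(\eta^2+\sqrt{\frac\eta d}+\frac{m\log d}d\Bigr)\Bigr).
\]
Here $4\pi\rho=4k/e=(1.471\ldots)k$ and $m(\log d)/d\le1/m$. Thus $1.45k\le X_1\le2k$ if $m_0$ is large, and Proposition \ref{prop:count} gives $N(X_1)\ge2^dd^m$. By Lemma \ref{lem:modtwo},
\[
\delta_m(L)\le4\Bigl(\frac{X_1}{4\pi}\Bigr)^m\le4\rho^m\exp\Bigl(O\Bigl(m\eta^2+m\sqrt{\frac\eta d}+\frac{m^2\log d}d\Bigr)\Bigr).
\]
It remains to note that $m\eta^2=4(\log^2m)/m$ and $2m\sqrt{\eta/d}\le\eta+m^2/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:lower}, only the upper bounds remain. We first show that there is an absolute constant $C\ge1$ such that
\begin{equation}\label{eqn:uniform}
\gamma_{d,m}\le C\rho_d^m\qquad\text{whenever }1\le m<d\text{ and }m^2\log d\le d .
\end{equation}
We use induction on $m$. For $m\le m_0$, the bound follows from $\gamma_{d,m}\le d^m$. Let $m>m_0$. Proposition \ref{prop:large} gives $\gamma^*_{d,m}\le C\rho_d^m$ if $C$ is large enough. The pair $(d-1,m-1)$ again lies in the range of \eqref{eqn:uniform}, and $\rho_d\ge1$, so
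\[
\gamma_{d-1,m-1}\le C\rho_{d-1}^{m-1}\le C\rho_d^m .
\]
Lemma \ref{lem:rec} completes the induction.

Suppose that $m\to\infty$ and $m^2\log d=o(d)$. Then $\gamma^*_{d,m}\le(4+o(1))\rho^m$ by Proposition \ref{prop:large}, while $\gamma_{d-1,m-1}=o(\rho^m)$ by \eqref{eqn:uniform}. Lemma \ref{lem:rec} now gives \eqref{eqn:four}.

Finally, let $m\le d/2$ be arbitrary. We may assume that $d$ is large. Put $h=\lfloor\sqrt{d/(2\log d)}\rfloor$, and split $m$ into $\lceil m/h\rceil$ parts, each at most $h$. Applying Lemma \ref{lem:rec} repeatedly bounds $\gamma_{d,m}$ by a product of constants $\gamma_{d',m'}$ with $d/2\le d'\le d$ and $m'\le h$. Each of these is covered by \eqref{eqn:uniform}. Hence
\[
\log\gamma_{d,m}\le m\log\rho+O\Bigl(1+m\sqrt{\frac{\log d}d}\Bigr)=m\log\rho+O\Bigl(1+\frac{m^2\log d}d\Bigr),
\]
which proves \eqref{eqn:main}.
\end{proof}

\begin{remark}
By duality, Theorems \ref{thm:main} and \ref{thm:fixed} also hold for $\gamma_{d,d-m}$, that is, for the densest lattice section of codimension $m$. We do not know whether the constant $4$ in \eqref{eqn:four} can be replaced by $1$.
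\end{remark}

\end{document}
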